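\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}
\newcommand{\mE}{\mathbb E}
\newcommand{\mF}{\mathbb F}
\newcommand{\mN}{\mathbb N}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mR}{\mathbb R}
\newcommand{\mS}{\mathbb S}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\n}{\langle n\rangle}
\newcommand{\bx}{\bar\xi}
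\newcommand{\bt}{\bar\tau}

\title[Splitting the $BP_\mR\n$-cooperations algebra]{A spectrum-level splitting of the $BP_\mR\n$-cooperations algebra at all heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Petersen, and Tatum lifted the Mahowald--Kane splitting of $ku\wedge ku$ to a $C_2$-equivariant splitting of $ku_\mR\wedge ku_\mR$. They asked at which heights $n$ the corresponding splitting of the homology of $BP_\mR\n\wedge BP_\mR\n$ is realized by spectra. In this paper, we realize it at every height and for every form of $BP_\mR\n$. The same proof splits $BP\n\wedge BP\n$ into finite modules at every height and every prime, which was previously known for $n\le 2$. Along the way, we exhibit $MU_\mR\wedge BP_\mR\n$ as a twisted Thom spectrum over $\Omega^\rho S^{\rho+1}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

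\subsection{Motivation}
When a ring spectrum $E$ is not flat, the $E$-based Adams spectral sequence must be studied from its $E_1$-page, and so one first has to understand $E\wedge E$. Mahowald and Kane showed that for connective $K$-theory this spectrum is a wedge of finite $E$-modules \cite{Mah81,Kan81}. The algebra behind their result is present at every height. Over the exterior algebra $E(n)=E(Q_0,\dots,Q_n)$, the homology of $BP\n$ splits by Mahowald weight into suspensions of Brown--Gitler comodules, and this splits the homology of $BP\n\wedge BP\n$.

Building on computations of Culver \cite{Cul19,Cul20}, Tatum realized this splitting at height two \cite{Tat22}. She points out that at height three the obstructions are not known to vanish, and that above height three the Brown--Gitler spectra needed to pose the problem in the usual way are not known to exist. In the $C_2$-equivariant setting, Li, Petersen, and Tatum \cite{LPT25} proved that, after $2$-completion,
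\[
ku_\mR\wedge ku_\mR\simeq\bigvee_{k\ge0}\Sigma^{k\rho}ku_\mR\wedge\mathcal B_0(k),
\]
where $\mathcal B_0(k)$ is an equivariant integral Brown--Gitler spectrum. They also treated height zero, and Morris, Petersen, and Tatum proved motivic versions at heights zero and one \cite{MPT25}. For all $n$, \cite[\S4.2]{LPT25} gives a splitting of $\cA_\star$-comodules, which can be written
\begin{equation}\label{eq:hom}
H_\star(BP_\mR\n\wedge BP_\mR\n)\cong\bigoplus_{k\ge0}\cA_\star\,\square_{\cE(n)_\star}M_n(2k).
\end{equation}
Here $M_n(2k)\subset H_\star BP_\mR\n$ is the span of the monomials of weight $2k$. It is the $k\rho$-fold suspension of a Brown--Gitler comodule. The authors ask for which $n$ this splitting can be realized. To our knowledge the question was open for all $n\ge2$, and its nonequivariant analogue for all $n\ge3$.

\subsection{Main results}
We show that the answer is every $n$. A \emph{form} of $BP_\mR\n$ is the quotient of $MU_\mR$ defined by any choice of polynomial generators (Section~\ref{sec:MU}).

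\begin{thm*}[Theorem~\ref{thm:main} and Proposition~\ref{prop:realize}]
Let $n\ge0$. Up to $2$-completion, there are finite $MU_\mR$-modules $B_k$, for $k\ge0$, with the following properties.
\begin{enumerate}
\item For every form $R$ of $BP_\mR\n$ there is a splitting of $MU_\mR$-modules
\[
R\wedge R\simeq\bigvee_{k\ge0}\Sigma^{k\rho}R\wedge_{MU_\mR}B_k .
\]
The homology of the $k$th summand is isomorphic to the $k$th summand of \eqref{eq:hom}.
\item If $E$ is an $\mE_1$-ring under $MU_\mR$ which is equivalent to $R$ as a $C_2$-spectrum, then there is a splitting of $E$-modules
\[
E\wedge E\simeq\bigvee_{k\ge0}\Sigma^{k\rho}E\wedge_{MU_\mR}B_k .
\]
\end{enumerate}
\end{thm*}

For $E=ku_\mR$ the summands are equivalent to those of \cite{LPT25}. At height two, part (2) applies to the $C_2$-spectrum $tmf_1(3)$ (Corollary~\ref{cor:tmf}). Part (1) assumes no multiplication on $R$, which matters because quotients of $MU_\mR$ need not be rings \cite{QZ26}.

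The proof also works nonequivariantly, at every prime.

\begin{thm*}[Theorem~\ref{thm:main}]
Let $p$ be a prime and $n\ge0$. Up to $p$-completion, there are finite $MU$-modules $B_k$ and a splitting of $BP\n$-modules
\[
BP\n\wedge BP\n\simeq\bigvee_{k\ge0}\Sigma^{2(p-1)k}BP\n\wedge_{MU}B_k
\]
which realizes the weight splitting in homology.
\end{thm*}

The modules $B_k$ are built from the Snaith summands of $\Omega^\rho S^{\rho+1}$. The link with $BP_\mR\n$ is the following.

\begin{thm*}[Theorem~\ref{thm:thom}]
The spectrum $MU_\mR\wedge BP_\mR\n$ is the Thom spectrum of a local system of $MU_\mR[[y_0,\dots,y_n]]$-modules of rank one on $\Omega^\rho S^{\rho+1}$.
\end{thm*}

We also find that all forms of $BP_\mR\n$ are equivalent after $2$-completion (Corollary~\ref{cor:unique}). This is a Real version of a theorem of Angeltveit and Lind \cite{AL17}.

The splittings of \cite{Tat22,LPT25,MPT25} come from analyzing a relative Adams spectral sequence, whose obstruction groups are already nonzero at height two. We instead follow Mahowald's method for ring spectra which are Thom spectra \cite{Mah79}, combining a Thom isomorphism with the Snaith splitting. Several ingredients are adapted from earlier work.
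\begin{itemize}
\item Our vanishing line is a sloped version of the $\Ext$ vanishing of Angeltveit--Lind \cite{AL17} and Lee \cite{Lee24}, with a different proof.
\item Building maps along even $\mE_2$- or $\mE_\rho$-cells is a technique of \cite{CM15,HW22,QZ25}.
\item Lemma~\ref{lem:orderp} is an equivariant form of the classical argument that a looped James--Hopf invariant has order $p$; see \cite{Coh87}.
\item The relation between $\Omega^2S^3$ and Dieudonn\'e theory, due to Ravenel and Goerss \cite{Goe99}, suggested the use of Witt vectors in Section~\ref{sec:comult}.
\end{itemize}
Different Thom spectrum descriptions at heights at most one appear in \cite{Cra26}.

\subsection{New directions}
The modules $B_k$ stand in for $MU_\mR\wedge\mathcal B_{n-1}(k)$, where $\mathcal B_{n-1}(k)$ would be a Brown--Gitler spectrum for $BP_\mR\langle n-1\rangle$. We do not construct such spectra, and we do not prove that $B_k$ is induced from a finite spectrum. That problem remains open. The splitting of the $E_1$-page of the $BP_\mR\n$-based Adams spectral sequence does not depend on it (Corollary~\ref{cor:E1}).

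\subsection{Outline of the paper}
Section~\ref{sec:prelim} recalls the equivariant background. In Section~\ref{sec:homology} we prove a vanishing line for maps out of $BP_\mR\n$. In Section~\ref{sec:local} we construct a graded local system on $\Omega^\rho S^{\rho+1}$ and give it a comultiplication. Section~\ref{sec:thom} identifies its Thom spectrum, and Section~\ref{sec:split} constructs the splitting.

\subsection{Notation}
Fix $n\ge0$.
\begin{enumerate}
\item We treat two settings at once. In the \emph{Real setting}, $p=2$, spectra are genuine $C_2$-spectra, $\sigma$ is the sign representation, $\rho=1+\sigma$, $MU$ means $MU_\mR$, and $H=H\underline{\mF}_2$. In the \emph{classical setting}, $p$ is any prime, there is no group, $\sigma=1$, $\rho=2$, and $H=H\mF_p$.
\item Spectra, wedges and smash products are implicitly $p$-completed, except in Section~\ref{sec:coords}.
\item $Y^e$ is the underlying spectrum of $Y$, and $\Phi Y$ its geometric fixed points.
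\item We write $\otimes$ for $\wedge_{MU}$, and $H^{MU}_\star Y=\pi_\star(H\otimes Y)$.
\item A degree $d\rho+j$ has \emph{dimension} $2d+j$. In the Real setting it has \emph{Chow degree} $j$.
\item The variables $y_0,\dots,y_n$ have degrees $|y_k|=(p^k-1)\rho$. For $J\in\mN^{n+1}$ we put $|J|=\sum J_k$ and $\wt J=\sum J_kp^k$. Thus $|y^J|=(\wt J-|J|)\rho$.
\end{enumerate}

\section{Equivariant preliminaries}\label{sec:prelim}

\subsection{The homology of a point and the dual Steenrod algebra}
In the Real setting,
\[
H_\star=\mF_2[a,u]\oplus NC,\qquad |a|=1-\rho,\quad |u|=2-\rho,
\]
where $NC$ is a square-zero ideal concentrated in Chow degrees $\le-4$ \cite[\S6]{HK01}. Restriction to underlying homotopy sends $a$ and $NC$ to $0$, and $u$ to $1$.

In both settings $\cA_\star=H_\star H$ is free over $H_\star$ on the monomials in classes $\bx_i$ ($i\ge1$) and $\bt_i$ ($i\ge0$) that are square-free in the $\bt_i$ \cite[Theorem 6.41]{HK01}. The degrees are $|\bx_i|=(p^i-1)\rho$ and $|\bt_i|=(p^i-1)\rho+1$. These monomials restrict to the conjugate Milnor basis of the classical dual Steenrod algebra $A_*$. At $p=2$ this means $\bx_i\mapsto\zeta_i^2$ and $\bt_i\mapsto\zeta_{i+1}$. We give $\bx_i$ and $\bt_i$ \emph{weight} $p^i$. A monomial is \emph{$n$-reduced} if it involves none of $\bt_0,\dots,\bt_n$.

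Call an $H_\star$-module \emph{good} if it is free, has finitely many basis elements in each dimension, and (in the Real setting) the Chow degrees of its basis are bounded below. Write $Z^e$ for the base change of a module $Z$ along restriction. Let $\fm\subset H_\star$ be the ideal of elements of nonzero degree.

\begin{lemma}\label{lem:nak}
Let $f\colon Z\to Z'$ be a map of good modules.
\begin{enumerate}
\item The matrix of $f/\fm$ is obtained from the matrix of $f^e$ by discarding the entries that join basis elements of different degrees.
\item If $f/\fm$ is an isomorphism, so is $f$.
\item If $Z=\bigoplus Z_k=\bigoplus Z_k'$ and $Z_k^e=(Z'_k)^e$ for all $k$, then each projection $Z_k\to Z_k'$ is an isomorphism. In particular, a summand of $Z$ with zero restriction is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. For (2), we may assume $f=1+f'$, where $f'$ has entries in $\fm$. Modulo $NC$, the map $f'$ sends each basis element to a combination of basis elements of smaller Chow degree, so it is locally nilpotent. Thus $f$ is invertible modulo the square-zero ideal $NC$, and hence invertible. For (3), the sum of the projections is an endomorphism of $Z$ that restricts to the identity. Apply (1) and (2).
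\end{proof}

\subsection{Real bordism and its quotients}\label{sec:MU}
We use the following facts \cite{HK01,HHR16}.
\begin{itemize}
\item $MU$ is an $\mE_\infty$-ring with $\pi_{*\rho}MU=\mZ_p[x_1,x_2,\dots]$, where $|x_i|=i\rho$, and $\pi_{*\rho-1}MU=0$. Restriction $\pi_{*\rho}MU\to\pi_{2*}MU^e$ is an isomorphism.
\item $MU_\mR$ is cofree, that is, $MU_\mR\simeq F(EC_{2+},MU_\mR)$.
\item $MU$ has a filtration by finite skeleta $MU^{(e)}$, with $MU^{(0)}=\mS$, whose quotients are wedges of copies of $S^{e\rho}$. It splits after smashing with $H$, since $H_{*\rho-1}=0$.
\item For any choice of the generators, $MU/(p,x_1,x_2,\dots)\simeq H$.
\end{itemize}
For any choice of the generators we call
\[
R=MU/(x_i : i\ne p-1,\dots,p^n-1)
\]
a \emph{form}. The \emph{Thom class} of $R$ is the quotient map $R\to H$.

We use two standard principles without further comment. First, smashing with an object of finite type commutes with limits of uniformly bounded below towers. This applies to $H$, both as a spectrum and as an $MU$-module. Second, a bounded below spectrum $Y$ is zero if $H\wedge Y=0$. Likewise, if $E$ is a connective ring with $\underline\pi_0E=\underline{\mZ}_p$, then a bounded below $E$-module $Y$ is zero if $H\wedge_EY=0$.

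\section{$C_2$-equivariant homology results}\label{sec:homology}

\subsection{Milnor towers}

\begin{definition}
Let $Z$ be $\mS$ or $MU$. A \emph{Milnor tower over $Z$} is a tower of $Z$-modules $\cdots\to Y_1\to Y_0\to Y_{-1}=0$ such that
\begin{enumerate}
\item the fiber of $Y_s\to Y_{s-1}$ is $\bigvee_{|J|=s}\Sigma^{|y^J|}H\wedge Z$, and
\item the connecting map from one fiber to the next is $d_1=\sum_{k=0}^n y_k(\theta_k\wedge 1)$, for maps $\theta_k\colon H\to\Sigma^{|y_k|+1}H$ such that $\theta_k^e$ is a unit multiple of $Q_k$.
\end{enumerate}
\end{definition}

The units can be absorbed into the $y_k$, so we ignore them in algebraic computations.

\begin{lemma}\label{lem:Rtower}
Every form $R$ is the limit of a Milnor tower over $\mS$, in which $R\to Y_0$ is the Thom class.
\end{lemma}

\begin{proof}
Put $v_0=p$ and $v_k=x_{p^k-1}$. Tensor $R$ with the $n+1$ filtered modules $\cdots\to\Sigma^{|v_k|}MU\xrightarrow{v_k}MU$. The resulting filtration is complete, because $R$ is $p$-complete and $v_1,\dots,v_n$ raise connectivity. Its layers have the required form, and $\theta_k$ is the Bockstein of $v_k$. The operation $\theta^e_k$ is a derivation \cite[\S3]{Str99}, hence a multiple of $Q_k$. It is nonzero, being the ordinary Bockstein for $k=0$ and the first $k$-invariant of a connective Morava $K$-theory for $k>0$ \cite{BM72}.
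\end{proof}

\begin{proposition}\label{prop:homology}
Let $Y$ be the limit of a Milnor tower over $\mS$ (respectively, over $MU$). Then $H_\star Y$ (respectively, $H^{MU}_\star Y$) maps isomorphically onto a complement in $\cA_\star$ to the span $\cA'$ of the monomials that are not $n$-reduced. It has a basis indexed by the $n$-reduced monomials $x$, in which the element indexed by $x$ has degree $|x|$ and restricts to $x$.
\end{proposition}

\begin{proof}
The homology of the layers is a complex of good modules $E^s=\bigoplus_{|J|=s}y^J\cA_\star$, with $\theta_k$ acting on the right factor of $H\wedge H$. In $A_*$, this action of $Q_k$ is $\pm\partial/\partial\bt_k$. By Lemma~\ref{lem:nak}(1), the complex $E/\fm$ is therefore the Koszul complex with differential $\sum y_k\,\partial/\partial\bt_k$. It is exact in positive degrees, and its kernel in degree zero is spanned by the $n$-reduced monomials.

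Choose submodules $F^s\subset E^s$, spanned by basis elements, that are complementary to the cycles modulo $\fm$. We may take $F^0=\cA'$. By Lemma~\ref{lem:nak}(2), the map $(d_1,1)\colon F^{s-1}\oplus F^s\to E^s$ is an isomorphism for $s\ge1$. It follows that $E$ is exact in positive degrees and that $E^0=\ker d_1\oplus\cA'$. So the homology of $Y$ is $\ker d_1$. The projection of an $n$-reduced monomial $x$ to $\ker d_1$ restricts to $x$, since $x$ is a classical cycle.
\end{proof}

\subsection{A vanishing theorem for a Koszul complex}
Let $S=\mF_p[y_0,\dots,y_n]$, and consider the Koszul complex
\[
K=S[\bx_1,\bx_2,\dots]\otimes_{\mF_p}\Lambda(\bt_k:k>n),\qquad d\bt_k=r_k:=\sum_{i=0}^ny_i\,\bx_{k-i}^{\,p^i}.
\]
Let $K_m$ be the $S$-span of the $n$-reduced monomials of weight $m$. It is a finite complex of finitely generated free $S$-modules. Put $K_m^\vee=\Hom_S(K_m,S)$ and $K^\vee=\bigoplus K^\vee_m$, with cohomological degree given by the number of $\bt$'s. Since $Q_i\bt_k=\pm\bx_{k-i}^{\,p^i}$, we may identify $K^\vee$ with $H^*(R^e)[y_0,\dots,y_n]$ and its differential $\sum y_iQ_i$.

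The complex $K$ has a further grading, the \emph{index}, in which $y_i$ has index $p^i$, each $\bx_i$ has index $-1$, and each $\bt_k$ has index $0$.

\begin{theorem}\label{thm:koszul}
For $j\ge1$, the group $H^j(K_m^\vee)$ vanishes in index greater than $m-j$.
\end{theorem}

\begin{proof}
Let $Y$ be the complement of the origin in $\operatorname{Spec}S$. All sheaves on $Y$ will be graded by index. At a point of $Y$, let $i$ be least with $y_i\ne0$. There, $r_k$ is a nonzero multiple of $\bx_{k-i}^{\,p^i}$ plus a polynomial in earlier variables, so the $r_k$ form a regular sequence. Hence $K_m$ resolves a vector bundle $\mathcal V_m$ on $Y$, and we have an exact sequence
\[
H^j_{(y)}(K_m^\vee)\to H^j(K_m^\vee)\to H^j(Y;\mathcal V_m^\vee).
\]
We bound the outer terms separately.

The local cohomology of $S$ lies in degree $n+1$ and in index $\le-(n+1)$. The basis elements of $K^\vee_m$ in cohomological degree $i$ have index $\le m-i$. So the first term lies in index $\le m-j$.

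For the last term, let $\mathcal P_d$ be the smallest class of objects in the derived category of $Y$ which contains the free modules of rank one generated in index $\le d$ and is closed under extensions and the shift $[1]$. Then $\mathcal P_d\otimes\mathcal P_{d'}\subset\mathcal P_{d+d'}$. For $\mathcal F\in\mathcal P_d$ and $j\ge1$, the group $H^j(Y;\mathcal F)$ lies in index $\le d-j$, since this holds for the free modules. It suffices to show that $\mathcal V_m^\vee\in\mathcal P_m$.

For $k\ge1$, let $L_k$ be the quotient of the free module on the $\bx_{k-l}^{\,p^l}$ ($0\le l<k$) by the relations $r_{k-l}^{p^l}$ ($0\le l<k-n$). At every point of $Y$ the relations are in echelon form, so $L_k$ is a vector bundle. The algebra $\bigoplus\mathcal V_m=\mathcal O_Y[\bx_1,\dots]/(r_k)$ is the restricted enveloping algebra of the abelian restricted Lie algebra $\bigoplus L_k$. By the Poincar\'e--Birkhoff--Witt theorem, $\mathcal V_m$ has a finite filtration with quotients
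\[
\bigotimes_kT^{e_k}L_k,\qquad \sum_ke_kp^k=m,
\]
where $T^*L$ is the quotient of $\Sym^*L$ by the ideal generated by $p$th powers.

The generators and relations of $L_k$ have index $\le0$. The usual Koszul resolutions then show that the symmetric powers of $L_k$, and the exterior powers of its Frobenius pullback $L_k^{(p)}$, lie in $\mathcal P_0$. The algebra $T^*L_k$ is resolved by $\Lambda^*L_k^{(p)}\otimes\Sym^*L_k$, so every $T^eL_k$ lies in $\mathcal P_0$. Multiplication into the top degree of $T^*L_k$ gives
\[
(T^eL_k)^\vee\cong T^{(p-1)\operatorname{rk}L_k-e}L_k\otimes(\det L_k)^{-(p-1)}.
\]
The relations have index zero, so $\det L_k$ is free on a class of index $-(1+p+\dots+p^{k-1})$. Thus $(T^eL_k)^\vee\in\mathcal P_{p^k-1}$. Since $\sum_{e_k>0}(p^k-1)\le m$, we conclude that $\mathcal V^\vee_m\in\mathcal P_m$.
\end{proof}

\subsection{A vanishing line}
Fix a form $R$, and let $\theta_0,\dots,\theta_n$ be the operations of a Milnor tower. For a spectrum $Z$, put
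\[
E^s_\alpha(Z)=\bigoplus_{|J|=s}[\Sigma^\alpha R,\Sigma^{|y^J|}H\wedge Z],\qquad d_1=\sum y_k\theta_k\colon E^s_\alpha(Z)\to E^{s+1}_{\alpha-1}(Z).
\]
If $Z$ is a skeleton of $MU$, then $E(Z)\to E(MU)$ is injective, and $d_1^2=0$.

\begin{proposition}\label{prop:line}
\leavevmode
\begin{enumerate}
\item If $s+e\ge1$, every cycle in $E^s_{e\rho-1}(\mS)$ is a boundary.
\item If $s\ge1$, every cycle in $E^s_{-1}(MU^{(s-1)})$ is a boundary.
\item $E^1_{-1}(\mS)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We give the proof in the Real setting. For the classical setting, put $a=0$ and $u=1$, and take $l=0$ below.

Let $x^\vee\in H^\star R$ be the basis dual to that of Proposition~\ref{prop:homology}. Each $x^\vee$ has Chow degree $\le0$, so $NC$ contributes nothing in Chow degrees $0$, $-1$ and $-2$. In these degrees $E(\mS)$ has a basis of elements $y^Ja^lu^bx^\vee$, and the filtration by powers of $a$ is finite. The operations $\theta_k$ are $a$-linear. In a fixed degree, the elements $u^bx^\vee$ have linearly independent restrictions. Hence $\theta_k(a^lu^bx^\vee)\equiv a^lu^bQ_kx^\vee$ modulo $a^{l+1}$. The associated graded complex thus agrees, in these degrees, with $\mF_p[a,u]\otimes_{\mF_p}K^\vee$.

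Suppose that $y^Ja^lu^bx^\vee$ lies in $E^s_{e\rho-1}(\mS)$, where $x$ has weight $m$, with $r$ factors $\bx$ and $j$ factors $\bt$. Then $|x|=(m-r-j)\rho+j$, so
\[
j=1+l+2b,\qquad e=\wt J-s-l-b-m+r+j.
\]
In particular $j\ge1$, and the index of $y^Jx^\vee$ is
\[
\wt J+r=(s+e)+l+b+m-j>m-j .
\]
Now (1) follows from Theorem~\ref{thm:koszul}.

The skeletal filtration of $MU^{(s-1)}$ gives short exact sequences of complexes, because it splits after smashing with $H$. A cell $S^{e\rho}$ contributes $E^s_{-e\rho-1}(\mS)$, with $s-e\ge1$. So (2) follows from (1).

For (3), a basis element $y_ka^lu^bx^\vee$ has $j\ge1$, so $x$ has dimension at least $2p^{n+1}-1$. The element then has dimension at most $2p^n-2p^{n+1}-1<-1$.
\end{proof}

\begin{cor}\label{cor:vanish}
For every form $R$ and every $e\ge1$, we have $[\Sigma^{e\rho-1}R,R]=0$.
\end{cor}

\begin{proof}
Map $R$ into the tower of Lemma~\ref{lem:Rtower}. The groups $E^s_\alpha(\mS)$ in Chow degree $0$ are finite, so there is no $\lim^1$ term. A nonzero class would thus be detected by a cycle in some $E^s_{e\rho-1}(\mS)$ that is not a boundary. This contradicts Proposition~\ref{prop:line}(1).
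\end{proof}

\begin{cor}\label{cor:unique}
Any two forms $R$ and $R'$ are equivalent, compatibly with their Thom classes.
\end{cor}

\begin{proof}
We lift the Thom class of $R$ through the tower of $R'$. The obstruction to lifting from $Y_{s-1}$ to $Y_s$ is a cycle in $E^s_{-1}(\mS)$. It is zero for $s=1$. For $s\ge2$ it is a boundary, so it can be removed by changing the map to $Y_{s-1}$ without changing the map to $Y_{s-2}$. The resulting map $R\to R'$ identifies $H_\star R$ and $H_\star R'$ with $\cA_\star/\cA'$, so it is an equivalence.
\end{proof}

Although $R$ need not be a ring, it has enough of a multiplication for our purposes.

\begin{proposition}\label{prop:mult}
For every form $R$ there is a map $\epsilon\colon R\wedge R\to R$ which is $MU$-linear in the left factor and restricts to the identity on $\mS\wedge R$.
\end{proposition}

\begin{proof}
For $x\in\pi_{d\rho}MU$ one of the generators, the endomorphism module $F_{MU}(MU/x,MU/x)$ is the fiber of $x\colon MU/x\to\Sigma^{-d\rho}MU/x$. The underlying map of $MU^e$-modules is null \cite[\S3]{Str99}. In the classical setting we can therefore choose a section $MU/x\to F_{MU}(MU/x,MU/x)$, and we put $T_x=MU/x$. In the Real setting, $x$ factors as
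\[
MU/x\xrightarrow{x'}\Sigma^{-d\rho-\sigma}MU/x\xrightarrow{a}\Sigma^{-d\rho}MU/x,
\]
and we let $T_x$ be the fiber of $x'$. In both cases we obtain a map $T_x\to F_{MU}(MU/x,MU/x)$ over $MU/x$. The fiber of $T_x\to MU/x$ is zero or $\Sigma^{-(d+1)\rho}MU/x$.

List the generators killed in $R$ as $w_1,w_2,\dots$, and put
\[
T_i=\bigotimes_{l\le i}T_{w_l}\otimes\bigotimes_{l>i}MU/w_l .
\]
These form a tower with $T_0=R$, which maps to the tower $F_{MU}(MU/(w_1,\dots,w_i),R)$. The fiber of $T_i\to T_{i-1}$ is a finite iterated extension of spectra $\Sigma^{-e\rho}R$ with $e\ge1$. By Corollary~\ref{cor:vanish}, the identity of $R$ lifts to $\lim T_i$. Let $\epsilon$ be adjoint to the composite $R\to\lim T_i\to F_{MU}(R,R)$.
\end{proof}

\section{Local systems on $\Omega^\rho S^{\rho+1}$}\label{sec:local}

\subsection{Graded local systems}
Let $\cM=\coprod_m\operatorname{Conf}_m(\rho+1)/\Sigma_m$ be the free $\mE_{\rho+1}$-space on a point $g$. We regard $\mE_\rho$-algebras as $\mE_1$-algebras using the trivial line in $\rho$. The group completion of $\cM$ is $\Omega^{\rho+1}S^{\rho+1}$ \cite[\S1]{GM17}, so
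\[
B\cM\simeq X:=\Omega^\rho S^{\rho+1}=\Omega^\sigma\Omega S^{\rho+1}.
\]
The $\mE_{\rho+1}$-ring $U=\Sigma^\infty_+\cM$ is free on $g\in\pi_0U$, and so it is also free on $z=g-1$. We grade $U$ by giving $z$ weight one. Gradings of this kind are always called weights, and are indexed by $\mN$.

A $U$-module is \emph{trivial} if $U$ acts through the augmentation $z\mapsto0$. The $\mE_{\rho+1}$-map
\[
\Delta\colon U\to U\wedge U,\qquad z\mapsto z\wedge1+1\wedge z,
\]
is graded. By freeness it is coassociative and counital up to homotopy. For $U$-modules $W$ and $W'$, we write $W\boxtimes W'$ for $W\wedge W'$ with $U$ acting through $\Delta$. If both are $U\wedge MU$-modules, we form this product over $MU$. Put
\[
C(W)=\mS\wedge_UW .
\]
If $W$ comes from a local system on $X$, then $C(W)$ is its Thom spectrum. The functor $C$ preserves gradings. It is left adjoint to the formation of trivial modules. In particular, $C(\mS)=\Sigma^\infty_+X$ splits into weight pieces $D_m$.

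\begin{lemma}\label{lem:dim}
The spectra $D_m$ are finite, and their connectivity tends to infinity. If $Z$ is built from cells $S^{d'\rho}$ with $d'\ge d+m$, then $[D_m\wedge S^{d\rho},\Sigma Z]=0$.
\end{lemma}

\begin{proof}
In each weight the bar construction is a finite colimit of finite spectra. Nonequivariantly, the bar construction of the free $\mE_{k+1}$-algebra on $\mS$ is the free $\mE_k$-algebra on $S^1$ \cite[\S13]{GKRW}. So $D_m^e$ is the Thom spectrum of a bundle of rank $m$ over $\operatorname{Conf}_m(\mR^2)/\Sigma_m$, and its cells have dimensions between $m$ and $2m$.

An invariant configuration in $\rho+1$ consists of a configuration in the fixed plane and a configuration in an open half-space. So $\Phi U$ is the smash product of a free $\mE_2$-algebra on a class of weight one and a free $\mE_3$-algebra on a class of weight two. It follows that $\Phi D_m\simeq\bigvee_{i+2j=m}S^i\wedge D^e_j$, whose cells have dimensions between $m/2$ and $m$.

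Therefore $F(D_m,S^{m\rho})$ has connective underlying spectrum and connective geometric fixed points, so it is connective. The last claim follows.
\end{proof}

The trivial module $\mS$ has a filtration with quotients the free modules $D_m\wedge U$. It is thus of finite type, and $C$ commutes with limits of uniformly bounded below towers.

There is a spherical local system $\mu$ on $X$ with $C(\mu)\simeq H$. This is due to Behrens and Wilson in the Real setting \cite{BW18}, and to Mahowald and Hopkins in the classical setting \cite{Mah79,ACB19}. Its underlying classifying map is a double loop map. Put
\[
T(W)=C(\mu\boxtimes W).
\]
If $W$ is trivial, then $T(W)=H\wedge W$. The adjoint $\mu\to H$ of the equivalence $C(\mu)\simeq H$ extends to an equivalence of $U\wedge H$-modules $H\wedge\mu\simeq H$. This gives \emph{Thom isomorphisms}
\begin{equation}\label{eq:thomiso}
H\wedge T(W)\simeq H\wedge C(W),\qquad H\otimes T(W)\simeq H\otimes C(W),
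\end{equation}
natural in $U$-modules and in $U\wedge MU$-modules, respectively.

For $W=\mS$, the underlying Thom isomorphism $A_*\cong H_*X^e$ comes from a map of $\mE_2$-$H^e$-algebras. The classes $\bt_k$ and $\bx_k$ are obtained from $\bt_0$ by $k$ applications of the first Dyer--Lashof operation, followed by a Bockstein in the case of $\bx_k$ \cite[III.2]{BMMS86}. Hence, as is well known,
\begin{equation}\label{eq:weights}
H_*D^e_m\text{ corresponds to the span of the monomials of weight }m.
\end{equation}

\subsection{Coordinates of an $\mE_\rho$-map}\label{sec:coords}
In this subsection we work with Borel objects, that is, spectra and spaces with a $C_2$-action, and we do not complete. Let $E$ be a graded $\mE_\infty$-ring, and put $\widehat E=\prod_mE_m$. Let $f\colon U\to E$ be a graded $\mE_\rho$-map.

The element $1+f(z)$ is a unit in $\widehat E$, so $f$ gives an $\mE_\rho$-map $\cM\to GL_1\widehat E$. Delooping, we obtain a pointed map
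\[
\bar f\colon\Omega S^{\rho+1}\to\Omega^\infty\Sigma^\rho gl_1\widehat E .
\]
The $\mE_1$-map $U\to\widehat E$ is classified by $\Omega^\sigma\bar f$. By the James splitting $\Sigma^\infty\Omega S^{\rho+1}\simeq\bigvee_{m\ge1}S^{m\rho}$, the map $\bar f$ is the same as a sequence of classes in $\pi_{(m-1)\rho}gl_1\widehat E$. The first is $1+f(z)$, and we put $b_1(f)=f(z)$. For $m\ge2$ we regard the $m$th class as an element
\[
b_m(f)\in\pi_{(m-1)\rho}\widehat E .
\]
Let $c_m(f)\in\pi_{(m-1)\rho}E_m$ be the weight $m$ component of $b_m(f)$. Both $b_m$ and $c_m$ are natural for graded $\mE_\infty$-maps.

\begin{lemma}\label{lem:exist}
If $\pi_{(m-1)\rho-1}E_m=0$ for all $m\ge1$, then every sequence $(c_m)$ is realized by some $f$. In the classical setting, if $E$ has no odd homotopy, then $f$ is determined up to homotopy by the $c_m(f)$.
\end{lemma}

\begin{proof}
Let $I=\bigvee I_m$ be the $\mE_\rho$-indecomposables of $U$. The space of augmented $\mE_\rho$-maps from $U$ to a trivial square-zero extension $\mS\oplus Z$ is $\Map(I,Z)$. By the delooping above, it is also $\Map(\bigvee S^{(m-1)\rho},Z)$. So $I\simeq\bigvee S^{(m-1)\rho}$. Now $I^e_m\simeq S^{2m-2}$, since the twofold bar construction of $U^e$ is the free $\mE_1$-algebra on $S^2$. Hence the component $S^{(m-1)\rho}\to I_m$ is an equivalence. In other words, for $Z$ in weight $m$, the invariant $c_m$ identifies homotopy classes of graded maps $U\to E_0\oplus Z$ with $\pi_{(m-1)\rho}Z$.

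The map of weight truncations $E_{\le m}\to E_{\le m-1}$ is a square-zero extension, pulled back from $E_0\to E_0\oplus\Sigma E_m$. So the obstruction to lifting a map from $E_{\le m-1}$ to $E_{\le m}$ lies in $\pi_{(m-1)\rho-1}E_m$, and the lifts form a torsor under $\pi_{(m-1)\rho}E_m$. The action is induced by the addition map $E_{\le m}\times_{E_0}(E_0\oplus E_m)\to E_{\le m}$. By naturality, it translates $c_m$. This proves existence. If $E$ has no odd homotopy, then neither do the fibers of this tower of mapping spaces. There is then no $\lim^1$ term, and uniqueness follows.
\end{proof}

Given $f,f'\colon U\to E$, let $f\boxplus f'$ be the composite $U\xrightarrow{\Delta}U\wedge U\to E\wedge E\to E$.

\begin{lemma}\label{lem:rational}
There are power series $\Phi_m\in\mQ[[\alpha_1,\alpha_2,\dots]]$ with the following property. If $\pi_*E^e$ is even and torsion-free, then after restriction to $E^e$,
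\[
b_m(f)=\Phi_m(c_1(f),c_2(f),\dots),\qquad c_m(f\boxplus f')=c_m(f)+c_m(f').
\]
\end{lemma}

\begin{proof}
We may replace $E$ by the weightwise rationalization of $E^e$. Let $\mQ[\alpha_1,\alpha_2,\dots]$ be the free rational $\mE_\infty$-ring on classes $\alpha_m$ of weight $m$ and dimension $2m-2$. By Lemma~\ref{lem:exist}, there is a map from $U^e$ to this ring with $c_m=\alpha_m$, and every $f$ is obtained from it by composing with an $\mE_\infty$-map. Its coordinates $b_m$ are the required series.

In the same way, $c_m(f\boxplus f')$ is a universal polynomial in the $c_i(f)$ and $c_i(f')$, of weight $m$ and dimension $2m-2$. A monomial of weight $m$ with $l$ factors has dimension $2m-2l$, so this polynomial is linear. Taking $f$ or $f'$ to be the augmentation shows that both coefficients are $1$.
\end{proof}

\begin{lemma}\label{lem:orderp}
Suppose that $E$ is a $p$-complete $MU$-algebra. If $b_1(f)=b_1(f')$ and $b_m(f)\equiv b_m(f')$ modulo $p$ for all $m\ge2$, then $f$ and $f'$ are homotopic as $\mE_1$-maps $U\to\widehat E$.
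\end{lemma}

\begin{proof}
Regard $S^\sigma$ as the unit circle in $\mathbb C$, and let $h\colon S^\sigma\to S^\sigma$ be the $p$th power map. The swap on $S^\sigma\wedge S^\sigma$ is homotopic to the reflection in one factor, which commutes with $h$. So $h\wedge1\simeq1\wedge h$.

Let $C_2$ act on $\mathbb{HP}^\infty$ by conjugation with $i$, so that $\mathbb{HP}^1=S^{2\rho}$. The adjoint $S^{\rho+1}\to\Omega^\sigma\mathbb{HP}^\infty$ of its inclusion is an underlying equivalence (compare \cite{HW20}). It follows that two self-maps of $X\simeq\Omega^\sigma\Omega\Omega^\sigma\mathbb{HP}^\infty$ are homotopic. One is precomposition with $h$ in the outer $\sigma$-coordinate. The other is $\Omega^\sigma\Omega(h')$, where $h'=1\wedge h$ acts on $S^{\rho+1}$. Indeed, both are homotopic to precomposition with $h$ in the inner $\sigma$-coordinate.

Precomposition with $h$ commutes with every map of the form $\Omega^\sigma\gamma$. On an infinite loop space it is multiplication by the stable class of $h$. So for any $\gamma\colon\Omega S^{\rho+1}\to\Omega^\infty\Sigma^\rho gl_1\widehat E$, the class
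\[
\gamma\circ\Omega h'-h\gamma
\]
is sent to zero by the homomorphism $\Omega^\sigma$. If $\gamma$ has James components $\gamma_m$, this class has components $(h^m-h)\gamma_m$.

For $m\ge2$, the action of $h$ on $\pi_{(m-1)\rho}gl_1\widehat E$ is precomposition with a self-map of the space $S^{(m-1)\rho}$. It therefore agrees with the action on $\pi_{(m-1)\rho}\widehat E$. The latter is multiplication by $p$, since $h=p$ in $\pi_0MU$. Finally, $p^m-p$ is $p$ times a $p$-adic unit. So $\bar f-\bar f'$ has the form $\gamma\circ\Omega h'-h\gamma$, and $\Omega^\sigma\bar f\simeq\Omega^\sigma\bar f'$.
\end{proof}

\subsection{The module $P$}\label{sec:P}
The Thom spectrum of $\mN\times BU$, with complex conjugation, is an $\mN$-graded $\mE_\infty$-ring with pieces $\Sigma^{d\rho}MU$. So for an $\mN^{n+1}$-graded $\mE_\infty$-ring $G$ with trivial action, we can form the Borel $\mE_\infty$-$MU$-algebra
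\[
MU\langle G\rangle=\bigvee_J\Sigma^{|y^J|}MU\wedge G_J ,
\]
with the $J$th summand in weight $\wt J$. This construction is lax symmetric monoidal in $G$; compare \cite[Construction 2.6.1]{HW22} and \cite[\S2.1]{QZ26}. Taking $G$ to be a monoid ring, we obtain
\[
P=MU[y_0,\dots,y_n],\qquad P'=MU[y_1,\dots,y_n],
\]
and the projection $\pi\colon P\to P'$. Each weight piece is a finite wedge of spectra $\Sigma^{d\rho}MU$, and so is cofree. We may therefore regard $P$ and $P'$ as rings in genuine spectra. Note that $\widehat{P'}\simeq P'$, because $y_1,\dots,y_n$ raise connectivity.

By Lemma~\ref{lem:exist}, we can choose a graded $\mE_\rho$-map
\[
\kappa\colon U\to P,\qquad c_{p^k}(\kappa)=y_k\ \ (0\le k\le n),\qquad c_m(\kappa)=0\ \text{ otherwise}.
\]
The maps $\kappa$ and $\kappa'=\pi\kappa$ make $P$ and $P'$ into graded $U\wedge MU$-modules.

Let $\varphi_m(y_0,\dots,y_n)$ be obtained from $\Phi_m$ by substituting $y_k$ for $\alpha_{p^k}$ and zero for the other variables. By Lemma~\ref{lem:rational}, $b_m(\kappa)=\varphi_m(y_0,\dots,y_n)$. In particular, \emph{the series $\varphi_m$ has coefficients in $\mZ_{(p)}$}.

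Put $W_s=P/(y_0,\dots,y_n)^{s+1}$, where the quotient is formed on the level of monoids. Then $\widehat P=\lim W_s$. The fiber of $W_s\to W_{s-1}$ is
\[
G^s=\bigvee_{|J|=s}\Sigma^{|y^J|}MU .
\]
Here $P$ acts through its weight zero part, so $G^s$ is a trivial $U$-module.

\begin{lemma}\label{lem:Ptower}
The spectra $T(W_s)$ form a Milnor tower over $MU$.
\end{lemma}

\begin{proof}
The fibers are $T(G^s)=H\wedge G^s$. The connecting map $G^s\to\Sigma G^{s+1}$ is $\sum y_k\delta_k$, where $\delta_k$ is the extension class of the quotient of $P$ with basis $1,y_k$. Put $q=p^k$. By adjunction, $\delta_k$ is a map $D_q\to\Sigma^{(q-1)\rho+1}MU$. By Lemma~\ref{lem:dim} it lifts to $\Sigma^{(q-1)\rho+1}\mS$. So $\delta_k$ is induced from a map of trivial $U$-modules $\mS\to\Sigma^{|y_k|+1}\mS$. Applying $T$ to this map gives $\theta_k$.

It remains to identify $\theta^e_k$. In the quotient of $P$ with basis $1,y_k$, we have $b_q(\kappa)=y_k$, and the other $b_m$ vanish for dimension reasons. So the class of $\delta_k$ in $H^{2q-1}(X^e;\mF_p)$ is, up to sign, the cohomology suspension of a generator of $H^{2q}(\Omega S^3;\mF_p)$. This suspension is nonzero because $q$ is a power of $p$, and it annihilates decomposables. By naturality of \eqref{eq:thomiso}, it corresponds to $\theta_k^e$ under the ring isomorphism $A_*\cong H_*X^e$. So $\theta^e_k$ is a nonzero primitive of degree $2p^k-1$, that is, a unit multiple of $Q_k$.
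\end{proof}

\subsection{A comultiplication}\label{sec:comult}
We would like to give $P$ the comultiplication $y_k\mapsto y_k'+y_k''$, but this is not a map of $\mE_\infty$-rings. After adjoining $p$-power roots, it is congruent modulo $p$ to one, and by Lemma~\ref{lem:orderp} that is enough.

\begin{proposition}\label{prop:comult}
There is a map of ungraded $U\wedge MU$-modules $\nabla\colon\widehat P\to\widehat P\boxtimes P'$ whose composite with the augmentation of the first factor is $\pi$.
\end{proposition}

\begin{proof}
The target is the weight completion of $P\otimes P'=MU[y'_0,\dots,y'_n,y''_1,\dots,y''_n]$, with $U$ acting through $\kappa\boxplus\kappa'$. It is cofree, so it suffices to construct a Borel map.

The $p$-completed cotangent complex of $\mS[y^{1/p^\infty}]$ vanishes \cite[\S5.2]{Lur18}. So the map of perfect $\mF_p$-algebras $y\mapsto y'+y''$ lifts uniquely to an $\mE_\infty$-map
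\[
\mS[y^{1/p^\infty}]\to\mS[(y')^{1/p^\infty},(y'')^{1/p^\infty}]
\]
of $\mN[1/p]$-graded rings, the target being $p$-completed in each grade. Restrict it to integer grades. Take the smash product of one such map for each $k=1,\dots,n$ with the map $y_0\mapsto y'_0$, and apply $MU\langle-\rangle$. This gives a graded $\mE_\infty$-map
\[
\phi\colon P\to\Pi,\qquad \phi(y_0)=y_0',\qquad\phi(y_k)\equiv y_k'+y_k''\pmod p .
\]
The ring $\Pi$ contains $P\otimes P'$. Discarding the monomials with a non-integral exponent defines a $P\otimes P'$-linear retraction $r\colon\Pi\to P\otimes P'$. Setting all the $y'$ to zero defines an $\mE_\infty$-map $\eta\colon\Pi\to P'$. A monomial in $\Pi$ with a non-integral exponent involves some $y'_k$, so $\eta r=\eta$. Also $\eta\phi\simeq\pi$, by uniqueness of lifts.

By naturality and Lemma~\ref{lem:rational},
\begin{align*}
b_m(\phi\kappa)&=\varphi_m(y_0',\phi(y_1),\dots,\phi(y_n)),\\
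b_m(\kappa\boxplus\kappa')&=\varphi_m(y_0',y_1'+y_1'',\dots,y_n'+y_n'').
\end{align*}
The second identity is computed in $P\otimes P'$, where restriction is injective on $\pi_{*\rho}$. Both classes equal $y_0'$ for $m=1$. Since $\varphi_m$ is $p$-integral, they are congruent modulo $p$ in $\widehat\Pi$. By Lemma~\ref{lem:orderp}, $\phi\kappa$ and $\kappa\boxplus\kappa'$ are homotopic as $\mE_1$-maps to $\widehat\Pi$.

A homotopy gives an equivalence $\lambda$ between the two resulting $U\wedge MU$-module structures on $\widehat\Pi$. Put $\nabla=r\lambda\phi$. The image of the homotopy under $\eta$ gives an automorphism $\lambda'$ of the module $P'$, with $\eta\lambda=\lambda'\eta$. Then $\eta\nabla=\lambda'\pi$. We finish by composing $\nabla$ with $1\boxtimes(\lambda')^{-1}$.
\end{proof}

\section{$MU_\mR\wedge BP_\mR\n$ as a Thom spectrum}\label{sec:thom}

Let
\[
\Theta=T(\widehat P)=\lim_sT(W_s).
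\]
This is the Thom spectrum of the local system $\mu\boxtimes\widehat P$ on $X$.

\begin{theorem}\label{thm:thom}
For every form $R$ there is an equivalence of $MU$-modules $MU\wedge R\simeq\Theta$, compatible with the maps to $MU\wedge H$.
\end{theorem}

We will lift the Thom class of $R$ through the tower $T(W_s)$. The obstruction groups for this tower do not vanish, because $MU$ has cells of every even dimension. The next lemma shows that at the $s$th stage only the cells covered by Proposition~\ref{prop:line}(2) matter. Let $G^s_e$ be the trivial graded module obtained from $G^s$ by replacing $MU$ with $MU^{(e)}$.

\begin{lemma}\label{lem:skeleton}
There is a tower of graded $U$-modules $V_s$ with $V_0=\mS$, and a map of towers $V_s\to W_s$ which on fibers is the inclusion $G^s_s\to G^s$. The connecting map $V_{s-1}\to\Sigma G^s_s$ factors through $\Sigma G^s_{s-1}$.
\end{lemma}

\begin{proof}
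Suppose that $V_{s-1}$ has been constructed. In weight $m$, the module $G^i_i$ has cells $S^{d\rho}$ with $d\le m$, while $G^s/G^s_{s-1}$ has cells $S^{d\rho}$ with $d\ge m$. A graded $U$-module map $G^i_i\to\Sigma G^s/G^s_{s-1}$ is the same as a collection of maps
\[
D_l\wedge(G^i_i)_m\to\Sigma(G^s/G^s_{s-1})_{m+l}.
\]
These are null by Lemma~\ref{lem:dim}. As $V_{s-1}$ is an iterated extension of the $G^i_i$, the composite $V_{s-1}\to W_{s-1}\to\Sigma G^s$ lifts to $\Sigma G^s_{s-1}$. Let $V_s$ be the fiber of the resulting map $V_{s-1}\to\Sigma G^s_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thom}]
We use the complexes $E(Z)$ formed with the operations of Lemma~\ref{lem:Ptower}. Start with the Thom class $f_0\colon R\to T(V_0)=H$, and suppose that it has been lifted to $f_{s-1}\colon R\to T(V_{s-1})$. By Lemma~\ref{lem:skeleton}, the obstruction to a further lift comes from a class
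\[
o\in[R,\Sigma H\wedge G^s_{s-1}]=E^s_{-1}(MU^{(s-1)}).
\]
The image of $o$ in $E^s_{-1}(MU)$ is the obstruction to lifting to $T(W_s)$, so it is a cycle. Since $E(MU^{(s-1)})\to E(MU)$ is injective, $o$ is a cycle.

If $s=1$, then $o=0$ by Proposition~\ref{prop:line}(3). If $s\ge2$, then Proposition~\ref{prop:line}(2) gives $o=d_1c$ for some
\[
c\in E^{s-1}_0(MU^{(s-1)})=[R,T(G^{s-1}_{s-1})].
\]
Replace $f_{s-1}$ by $f_{s-1}-c$. This does not change the map to $T(V_{s-2})$. The new obstruction lies in $E^s_{-1}(MU^{(s)})$ and has zero image in $E^s_{-1}(MU)$. So it is zero, and the lift $f_s$ exists.

In the limit we obtain a map $R\to\lim T(V_s)\to\Theta$, which extends to an $MU$-linear map $MU\wedge R\to\Theta$. On $H^{MU}_\star$ it induces a map $H_\star R\to H^{MU}_\star\Theta$ over $\cA_\star$. By Proposition~\ref{prop:homology}, both modules map isomorphically to $\cA_\star/\cA'$. Hence the map is an equivalence.
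\end{proof}

\section{Splitting $BP_\mR\n\wedge BP_\mR\n$}\label{sec:split}

\subsection{Strategy}
Fix a form $R$, and identify $MU\wedge R$ with $\Theta$. The spectrum $\Theta$ is not graded, because $\mu$ is not. The untwisted Thom spectrum $C(P')$ is graded. We use the comultiplication $\nabla$ as a Thom diagonal, and the multiplication $\epsilon$ as an orientation, to remove the twist after tensoring with $R$.

\begin{definition}
For $k\ge0$, put $B_k=\Sigma^{-(p-1)k\rho}C(P')_{pk}$, and let
\[
B=\bigvee_{k\ge0}\Sigma^{(p-1)k\rho}B_k=\bigvee_{k\ge0}C(P')_{pk}.
\]
\end{definition}

The module $C(P')_m$ has a finite filtration with quotients $D_l\wedge\Sigma^{|y^J|}MU$, where $J_0=0$ and $l+\wt J=m$. So each $B_k$ is a finite $MU$-module, and $B_0=MU$. These modules do not depend on the form $R$.

\subsection{Constructing the splitting}
Let $t\colon\Theta\to H\wedge MU\to H$ be the Thom class. For $U\wedge MU$-modules $W$ and $W'$, the unit maps $W\to C(W)$ and $W'\to C(W')$ induce a map $C(W\boxtimes W')\to C(W)\otimes C(W')$. Define
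\[
\omega\colon\Theta\xrightarrow{\nabla}C(\mu\boxtimes\widehat P\boxtimes P')\to\Theta\otimes C(P')\to\Theta\otimes B,
\]
where the last map is the projection onto the weights divisible by $p$. Let $M(m)\subset H_*R^e$ be the span of the $n$-reduced monomials of weight $m$.

\begin{proposition}\label{prop:coaction}
The $H$-linear extension
\[
\overline\Psi\colon H\wedge R=H\otimes\Theta\to H\otimes B
\]
of $(t\otimes1)\omega$ is an equivalence. On underlying homotopy groups, it takes $M(pk)$ onto the $k$th summand.
\end{proposition}

\begin{proof}
By the counit property in Proposition~\ref{prop:comult}, $\overline\Psi$ is the composite
\[
H\otimes\Theta\simeq H\otimes C(\widehat P)\simeq\bigvee_mH\otimes C(P)_m\xrightarrow{\pi}\bigvee_mH\otimes C(P')_m\to H\otimes B .
\]
The first equivalence is \eqref{eq:thomiso}. The second holds because the connectivity of $C(P)_m$ tends to infinity.

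By naturality of \eqref{eq:thomiso}, the inclusion $H_\star R\subset\cA_\star$ corresponds to the graded map $H^{MU}_\star C(P)\to H_\star X$ induced by the augmentation of $P$. By \eqref{eq:weights}, the summand $H^{MU}_\star C(P)_m$ of $H_\star R$ thus restricts to $M(m)$. Every $n$-reduced monomial has weight divisible by $p$. So this summand vanishes unless $p$ divides $m$, by Lemma~\ref{lem:nak}(3). The cofiber sequence
\[
C(P)_{pk-1}\xrightarrow{y_0}C(P)_{pk}\xrightarrow{\pi}C(P')_{pk}
\]
now shows that $\pi$ is an $H^{MU}_\star$-isomorphism in weight $pk$.
\end{proof}

\begin{theorem}\label{thm:main}
In both the Real and the classical setting, the following hold for every $n\ge0$ and every form $R$.
\begin{enumerate}
\item There is an equivalence of $MU$-modules
\[
\Psi\colon R\wedge R\xrightarrow{\simeq}\bigvee_{k\ge0}\Sigma^{(p-1)k\rho}R\wedge_{MU}B_k .
\]
\item Let $E$ be an $\mE_1$-ring with an $\mE_1$-map $MU\to E$, and suppose that $E\simeq R$ as spectra. Then there is an equivalence of left $E$-modules
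\[
E\wedge E\xrightarrow{\simeq}\bigvee_{k\ge0}\Sigma^{(p-1)k\rho}E\wedge_{MU}B_k .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), use Proposition~\ref{prop:mult} to define
\[
\Psi\colon R\otimes\Theta\xrightarrow{1\otimes\omega}R\otimes\Theta\otimes B\xrightarrow{\epsilon\otimes1}R\otimes B .
\]
The module $R\otimes\Theta=R\wedge R$ is connective with $\underline\pi_0=\underline{\mZ}_p$, so an $MU$-linear map from it to $H$ is determined by its value on the unit. The composite of $\epsilon$ with $R\to H$ is therefore the product of the two Thom classes, and the square
\begin{equation}\label{eq:square}
\begin{tikzcd}
R\wedge R\arrow[r,"\Psi"]\arrow[d]&R\otimes B\arrow[d]\\
H\wedge R\arrow[r,"\overline\Psi","\simeq"']&H\otimes B
\end{tikzcd}
\end{equation}
commutes.

Each of $p,x_1,x_2,\dots$ acts as zero on $H$. So $H^{MU}_\star R$ is a good module, and $H^{MU}_\star R\to H^{MU}_\star H$ is a split injection. Hence the left vertical map is a split injection on $H^{MU}_\star$, and so is $\Psi$. By Proposition~\ref{prop:coaction}, the source and target of $H^{MU}_\star\Psi$ are both isomorphic to the good module $H^{MU}_\star R\otimes_{H_\star}H_\star R$. Modulo $\fm$, the map $H^{MU}_\star\Psi$ is thus an injection between vector spaces of the same finite dimension in each degree. By Lemma~\ref{lem:nak}(2) it is an isomorphism, and $\Psi$ is an equivalence.

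For (2), scale the equivalence $R\simeq E$ so that it preserves the unit. Extend it to a map of right $MU$-modules $\Theta=R\wedge MU\to E$. The composite
\[
R\to\Theta\xrightarrow{\omega}\Theta\wedge_{MU}B\to E\wedge_{MU}B
\]
extends to an $E$-linear map $E\wedge R\to E\wedge_{MU}B$. Its base change along the ring map $E\to H$ is $\overline\Psi$. So it is an equivalence.
\end{proof}

In the classical setting every form is an $\mE_1$-$MU$-algebra, so (2) gives the nonequivariant theorem of the introduction.

\begin{proposition}\label{prop:realize}
The splitting $\Psi$ realizes the weight splitting in homology. That is, the underlying homology of its $k$th summand is
\[
A_*\,\square_{E(n)_*}M(pk)\subset H_*(R^e\wedge R^e).
\]
In the Real setting, the homology of the $k$th summand is isomorphic as an $\cA_\star$-comodule to the $k$th summand of \eqref{eq:hom}. For $n=1$ and $E=ku_\mR$, there are equivalences of $ku_\mR$-modules $ku_\mR\wedge_{MU_\mR}B_k\simeq ku_\mR\wedge\mathcal B_0(k)$.
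\end{proposition}

\begin{proof}
On underlying homology, the left vertical map of \eqref{eq:square} is the inclusion
\[
A_*\,\square_{E(n)_*}H_*R^e\subset A_*\otimes_{\mF_p}H_*R^e .
\]
By Proposition~\ref{prop:coaction}, it takes the homology of the $k$th summand into $A_*\otimes_{\mF_p}M(pk)$. This proves the first claim.

By Corollary~\ref{cor:unique}, the decomposition \eqref{eq:hom} holds for every form. It restricts to the same underlying decomposition as ours. The projections between corresponding summands are comodule maps, and they are isomorphisms by Lemma~\ref{lem:nak}(3).

Finally, apply $H\wedge_{ku_\mR}-$ to the splitting in Theorem~\ref{thm:main}(2) and to the splitting of \cite{LPT25}. We obtain two decompositions of $H_\star ku_\mR$, each of which restricts to $\bigoplus M(2k)$. By Lemma~\ref{lem:nak}(3), the projections between corresponding summands are equivalences.
\end{proof}

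\subsection{Operations and cooperations}

\begin{cor}
For $E$ as in Theorem~\ref{thm:main}(2), there are isomorphisms of $E_\star$-modules
\[
E_\star E\cong\bigoplus_{k\ge0}\pi_{\star-(p-1)k\rho}(E\wedge_{MU}B_k),\qquad
\pi_\star F(E,E)\cong\prod_{k\ge0}\pi_{\star+(p-1)k\rho}F_{MU}(B_k,E).
\]
\end{cor}

\begin{proof}
Take homotopy groups in Theorem~\ref{thm:main}(2), and use $F(E,E)\simeq F_E(E\wedge E,E)$.
\end{proof}

\begin{cor}\label{cor:tmf}
Take $n=2$. Up to $2$-completion, there is a $C_2$-equivariant splitting of $tmf_1(3)$-modules
\[
tmf_1(3)\wedge tmf_1(3)\simeq\bigvee_{k\ge0}\Sigma^{k\rho}\,tmf_1(3)\wedge_{MU_\mR}B_k .
\]
\end{cor}

\begin{proof}
The $C_2$-spectrum $tmf_1(3)$ is equivalent to a form of $BP_\mR\langle2\rangle$; see \cite{HM17} and \cite[\S2.2]{QZ26}. It receives an $\mE_\rho$-map, and hence an $\mE_1$-map, from $MU_\mR$ \cite{QZ25}. Apply Theorem~\ref{thm:main}(2).
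\end{proof}

\subsection{The $E_1$-page of the $BP_\mR\n$-based Adams spectral sequence}
Let $\overline R$ be the cofiber of the unit $\mS\to R$. The $s$-line of the $E_1$-page of the $R$-based Adams spectral sequence for the sphere is the homotopy of $R\wedge\overline R^{\wedge s}$.

\begin{cor}\label{cor:E1}
For every form $R$ and every $s\ge1$, there is an equivalence of $MU$-modules
\[
R\wedge\overline R^{\wedge s}\simeq\bigvee_{k_1,\dots,k_s\ge1}\Sigma^{(p-1)(k_1+\dots+k_s)\rho}R\otimes B_{k_1}\otimes\dots\otimes B_{k_s}.
\]
\end{cor}

\begin{proof}
The composite $R\wedge\mS\to R\wedge R\to R\otimes B_0=R$ commutes with the Thom class up to a unit, by \eqref{eq:square}. As in the proof of Theorem~\ref{thm:main}, it is a split injection on $H^{MU}_\star$ and hence an equivalence. This gives the case $s=1$. The general case follows by induction, using $(R\otimes N)\wedge\overline R\simeq(R\wedge\overline R)\otimes N$ for an $MU$-module $N$.
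\end{proof}

\end{document}
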